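# A short proof of smoothness and strict positivity of densities for the stochastic heat equation on ℝᵈ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen–Huang theorem on smoothness and strict positivity of joint densities for the stochastic heat equation with colored noise and rough initial data. Their two extra assumptions on the noise are replaced by a weaker condition, which is also necessary, and the conclusion is stronger. The positivity argument uses no derivative of the perturbed solution and no inverse function theorem. We also show that their two global regularity theorems are false as stated, and we prove corrected versions.

## 1. Setting and results

Consider the mild solution of
$$\partial_tu=\tfrac12\Delta u+\rho(t,x,u)\dot W,\qquad u(0,\cdot)=\mu,\qquad x\in\mathbb R^d,$$
where $\dot W$ is Gaussian with covariance $\delta_0(t-s)f(x-y)$. Let $G_t$ be the heat kernel, $P_t$ its semigroup, and $J(t,\cdot)=P_t\mu$. We assume the following throughout.

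* The kernel $f$ is a nonzero, nonnegative, nonnegative definite function or measure, with spectral measure $\hat f$. For some $\alpha\in(0,1]$,
$$k(t):=\int G_t\,f\le Ct^{\alpha-1}\qquad(0<t\le1).\tag{D}$$
This follows from the usual condition $\int(1+|\xi|^2)^{\alpha-1}\hat f(d\xi)<\infty$.
* The signed measure $\mu$ satisfies $\int e^{-b|x|^2}|\mu|(dx)<\infty$ for all $b>0$.
* The coefficient $\rho(t,x,v)$ is continuous and $C^1$ in $v$, and $\rho(t,x,0)$ and $\partial_v\rho$ are bounded. We call $\rho$ *smooth* if all its $v$-derivatives exist and are bounded.

Fix $T>0$ and distinct points $x_1,\dots,x_m$. Put
$$F=(u(T,x_i))_{i\le m},\qquad \rho_i=\rho(T,x_i,\cdot),\qquad U=\prod_{i\le m}\{\rho_i\ne0\}.$$

### Known results

Bally and Pardoux [2] proved smoothness on $U$, and positivity for bounded $\rho$, for white noise on an interval. Positivity for colored noise and bounded $\rho$ is treated in [13, 17]. Mueller and Nualart [15] proved one-point smoothness for degenerate $\rho$. Chen, Hu and Nualart [5] allowed unbounded $\rho$ and measure-valued data, for white noise on $\mathbb R$.

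The most general results I know are the three main theorems of Chen and Huang [6]: Theorems 1.1 and 1.4 on regularity, and Theorem 1.12 on positivity.

Theorem 1.12 assumes that $\rho=\rho(v)$ is smooth, that $k(t)\asymp t^{-\beta}$ as $t\downarrow0$ for some $\beta\in(0,1)$, and that $f$ is locally bounded off the origin. It asserts that $F$ has a smooth density, positive at the points of $U$ interior to the support of its law. Smoothness must be read on $U$, as in [2]: for $\rho(v)=v-1$ and $\mu=dx$, the solution is $u\equiv1$.

All these positivity proofs shift the noise along profiles shrinking to the points $x_i$. They then need uniform $C^2$ bounds in the shift parameter. In [6] this takes about half of the paper.

### The main theorem

Our only further hypothesis on the noise is
$$\text{the translates } f(\cdot-x_1),\dots,f(\cdot-x_m)\text{ are linearly independent.}\tag{I}$$

**Theorem A.** *Assume (I). The law of $F$ is absolutely continuous on $U$. If $\rho$ is smooth, it has a $C^\infty$ density $p_F$ on $U$, and on each connected component of $U$ either $p_F\equiv0$ or $p_F>0$ everywhere. In particular, $p_F>0$ at every point of $U$ in the support of the law.*

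This contains [6, Theorem 1.12]. There (D) holds with $\alpha=1-\beta$. If (I) failed, one translate would be a combination of the others, so $f$ would be bounded near $0$. Since $G_t\le CG_1$ outside a neighborhood of $0$ for $t\le1$, the function $k$ would be bounded, a contradiction.

Condition (I) holds whenever $\operatorname{supp}\hat f$ has positive Lebesgue measure, because a nonzero trigonometric polynomial vanishes only on a null set. It cannot be weakened: if $\sum c_if(\cdot-x_i)=0$ and $\rho\equiv1$, then $\sum c_iF_i$ is deterministic.

Two observations make the proof short.

1. We shift the noise by a *fixed* spatial profile, with strength $1/\varepsilon$ for a time $\varepsilon$. In the limit, each $F_i$ moves along the flow of $\dot v=\rho_i(v)$.
2. If the shifted vector hits a point with positive probability, then its Hölder continuity in the shift parameter prevents a smooth density from vanishing there.

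Cameron–Martin shifts in positivity proofs are classical [1, 2], as are large controls acting for a short time; see [10, 11]. I have not seen condition (I) or the second observation used for this problem. The weighted estimates below follow ideas of [7, 8]. The localized Malliavin derivative comes from [5], and the Fourier argument in Lemma 4 is in the spirit of [9].

### The two regularity theorems

Theorem 1.4 of [6] asserts that $F$ has a density on $\mathbb R^m$, smooth if $\rho$ is smooth. It assumes that $f$ is bounded near infinity and bounded below near $0$, and that
$$\mu\ge0,\quad\mu\ne0,\quad|\rho(t,x,v)|\ge\ell(v):=c\exp\Big(-C\Big[\log\frac1{|v|\wedge1}\Big]^\gamma\Big),\quad0<\gamma<1+\alpha.\tag{1}$$
Theorem 1.1 of [6] asserts, for $m=1$ and every $f$, that the same conclusion holds if and only if
$$T>t_0:=\inf\{s>0:\sigma_0(s,\cdot)\not\equiv0\},\qquad\sigma_0(s,y):=\rho(s,y,J(s,y)).$$

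**Both statements are false.** Take $d=1$, $f\equiv1$ and $\rho(v)=v$. Then $u=e^{B_t-t/2}J$ for a Brownian motion $B$. For $\mu=dx$ we get $F_1=F_2$, contradicting Theorem 1.4. For $\mu=x\,dx$ we get $t_0=0$ and $u(T,0)=0$, contradicting Theorem 1.1. We prove the following corrections.

**Theorem B.** *Assume (I) and (1). Then the law of $F$ is absolutely continuous. Suppose also that $\rho$ is smooth, and that either $\rho(\cdot,\cdot,0)\equiv0$ or $\rho_i(0)\neq0$ for all $i$. Then the density is $C^\infty$ on $\mathbb R^m$. It is positive exactly on $(0,\infty)^m$ in the first case, and everywhere in the second.*

When $\rho=\rho(v)$, one of the two cases always holds. For the one-point theorem we use three conditions.

* **(Sign)** The fields $\sigma(s,y):=\rho(s,y,u(s,y))$ and $\sigma_0$ are both nonnegative, or both nonpositive.
* **(Inj)** If $\int|\phi|e^{b|y|^2}dy<\infty$ for some $b>0$ and $\hat\phi=0$ on $\operatorname{supp}\hat f$, then $\phi=0$ a.e.
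* **(Loc)** For some $C,N$ and all $r\ge1$, we have $G_r*\hat f\le Cr^N\hat f$.

Condition (Loc) implies (Inj), since it forces $\hat f$ to have full support. It holds for white noise, for Riesz and fractional kernels (by scaling), and for Bessel kernels (by Peetre's inequality).

**Theorem C.** *Let $m=1$. If $T\le t_0$, then $F$ is deterministic. If $T>t_0$, then:*

*(a) under (Sign) or (Inj), the law of $F$ is absolutely continuous;*

*(b) under (Sign) or (Loc), and for smooth $\rho$, it has a $C^\infty$ density on $\mathbb R$.*

*If $f$ violates (Inj), then $F$ is deterministic for some smooth $\rho$ and some $T>t_0$.*

**What is not proved.** I leave global smoothness open in Theorem B outside the two stated cases. The proof in [6] tacitly assumes the first case. I also leave Theorem C(b) open when only (Inj) holds. In place of the auxiliary Theorem 1.8 of [6], I prove only the pointwise tail bound needed here, without its iterated logarithm. For $\alpha=1$, the example $\mu=dx$ above shows that the bound with that factor is false.

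Sections 2 and 3 contain the whole proof of Theorem A.

## 2. Basic estimates

Let $\mathcal H$ have inner product $\iint\phi(y)\psi(y')f(y-y')\,dy\,dy'$, and put $\mathfrak H=L^2([0,T];\mathcal H)$. Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $p\ge2$. The notation $O(\varepsilon^\infty)$ means $O(\varepsilon^n)$ for every $n$. For a field $X$, put $\rho(X)(s,y)=\rho(s,y,X(s,y))$.

For predictable $X$, define
$$\mathcal GX(t,x)=1_{[0,t]}\,G_{t-\cdot}(x-\cdot)X,\qquad \mathcal IX(t,x)=\int\mathcal GX(t,x)\,dW .$$
The equation reads $u=J+\mathcal I\rho(u)$.

Fields may be Hilbert-valued, and $\mathcal GX(t,x)$ is measured in the $\mathfrak H$-norm. Since $f\ge0$, Minkowski's inequality gives
$$\big\|\,\|X\|_{\mathfrak H}\big\|_p\le\big\|\,\|X\|_p\big\|_{\mathfrak H}.\tag{2}$$
The Burkholder–Davis–Gundy (BDG) inequality gives $\|\mathcal IX\|_p\le c_p\|\mathcal GX\|_p$, with $c_p=2\sqrt p$ for scalar $X$ [4].

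For $s<r<t$ we have the Brownian bridge identity
$$G_{t-r}(x-y')\,G_{r-s}(y'-y)=G_{t-s}(x-y)\,G_\theta\Big(y'-\frac{(t-r)y+(r-s)x}{t-s}\Big),\qquad\theta=\frac{(t-r)(r-s)}{t-s}.\tag{3}$$

A *weight* is a finite function $\omega(t,\cdot)=P_{t-s}\nu$, $t>s$, where $\nu\ge0$ is a nonzero measure. Integrate (3) against $\nu(dy)$ and use $\|G_\theta\|_{\mathcal H}^2=k(2\theta)$. Since $k$ is nonincreasing, we get
$$\|G_{t-r}(x-\cdot)\,\omega(r,\cdot)\|_{\mathcal H}^2\le\omega(t,x)^2\,k\big((t-r)\wedge(r-s)\big).\tag{4}$$

**Lemma 1.** *For predictable fields vanishing before time $s$, put*
$$\mathcal N(X)=\sup_{s<t\le T,\;x}e^{-\lambda(t-s)}\frac{\|X(t,x)\|_p}{\omega(t,x)}.$$
*Then, with $C$ depending only on $f$, $\alpha$ and $T$,*
$$\mathcal N(\mathcal GX)\le C\lambda^{-\alpha/2}\mathcal N(X),\qquad\mathcal N(\mathcal IX)\le Cc_p\lambda^{-\alpha/2}\mathcal N(X).$$
*If $\|X\|_p\le\omega$ and $X$ vanishes outside a time interval of length $\delta$, then*
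$$\|\mathcal GX\|_p+\|\mathcal IX\|_p\le C_p\,\delta^{\alpha/2}\,\omega.\tag{5}$$

*Proof.* Combine (2), (4) and BDG with
$$\int_s^te^{-2\lambda(t-r)}k\big((t-r)\wedge(r-s)\big)\,dr\le2\int_0^Te^{-2\lambda r}k(r)\,dr\le C\lambda^{-\alpha}.$$
For (5), use $\int_0^\delta k\le C\delta^\alpha$ instead. ∎

Thus, for large $\lambda$, Picard iteration is a contraction for our equation, and for $X=X_0+\mathcal I(aX)$ with $a$ bounded and predictable. In the linear case $\mathcal N(X)\le2\mathcal N(X_0)$. Taking the weight $w(t,\cdot)=1+P_t|\mu|$, we obtain, for every $b>0$,
$$\|u(t,x)\|_p\le Cw(t,x)\le C_b\,t^{-d/2}e^{b|x|^2}\qquad(0<t\le T).\tag{6}$$
The Picard iterates obey the same bound uniformly.

**Lemma 2.** *For $T/2\le s\le T$,*
$$P_{T-s}\big[\|u(s,\cdot)-F_i\|_p\big](x_i)\le C(T-s)^{\alpha/8}.$$

*Proof.* Suppose that $h=T-s+|y-x_i|$ is small, and put $r=s-\sqrt h$. At both $(s,y)$ and $(T,x_i)$, estimate (5) shows that $u(t,x)$ differs from $P_{t-r}u(r,\cdot)(x)$ by $O(h^{\alpha/4})$ in $L^p$.

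On the segment joining these points, the latter field has space-time gradient $O(h^{-1/2})$ in $L^p$, because $|\partial_tG_t|+|\nabla G_t|\le Ct^{-1}G_{2t}$ for $t\le1$. Hence
$$\|u(s,y)-F_i\|_p\le Ch^{\alpha/4}e^{b|y|^2}.$$
By (6), this also holds when $h$ is not small. Take $b$ small and integrate against $G_{T-s}(x_i-y)$. ∎

### Malliavin calculus

Let $0<\varepsilon\le1\wedge(T/2)$. Let $D$ be the Malliavin derivative with respect to the noise on $[\varepsilon,T]$ only, the earlier noise being an independent parameter. Let $\Gamma_\varepsilon=(\langle DF_i,DF_j\rangle_{\mathfrak H})_{ij}$, and let $\Lambda_\varepsilon$ be its least eigenvalue.

We use the following textbook facts [3, 16], conditionally on the earlier noise.

* The chain rule holds, and $D\mathcal IX=\mathcal G(1_{[\varepsilon,T]}X)+\mathcal I(DX)$.
* An $L^p$ limit of a sequence bounded in $\mathbb D^{n,p}$ lies in $\mathbb D^{n,p}$, with the same bounds.
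* The adjoint $D^*$ is local, and is bounded from $\mathbb D^{n+1,p}(\mathfrak H)$ to $\mathbb D^{n,p}$.
* (Bouleau–Hirsch.) If $F\in\mathbb D^{1,2}$, then $\mathbb P(F\in B,\Lambda_\varepsilon>0)=0$ for every Lebesgue null set $B$.

**Lemma 3.** *We have $\|Du\|_p\le Cw$ uniformly in $\varepsilon$, and*
$$Du=\mathcal G(1_{[\varepsilon,T]}\sigma)+\mathcal I\big(\partial_v\rho(u)\,Du\big).\tag{7}$$
*If $\rho$ is smooth, then $\|D^nu(t,x)\|_p\le C_{n,p,b}\,\varepsilon^{-nd/2}e^{b|x|^2}$ for all $n\ge1$ and $b>0$.*

*Proof.* It suffices to bound the iterates $u_0=J$, $u_{l+1}=J+\mathcal I\rho(u_l)$ uniformly in $l$. Equation (7) then follows by differentiating the equation for $u$.

With the weight $w$ and large $\lambda$, Lemma 1 gives $\mathcal N(Du_{l+1})\le C+\frac12\mathcal N(Du_l)$. Since $Du_l(t,\cdot)=0$ for $t\le\varepsilon$, this and (6) settle $n=1$.

For $n\ge2$, the field $D^nu_{l+1}-\mathcal I(\partial_v\rho(u_l)D^nu_l)$ is a finite sum of terms $\mathcal GX$ and $\mathcal IX$, up to permutations of tensor factors. Each $X$ is a bounded factor times a product of derivatives of $u_l$ of orders less than $n$ and total order at most $n$. By induction and Hölder's inequality, $\|X(s,y)\|_p\le C_b\varepsilon^{-nd/2}e^{b|y|^2}$ for every $b>0$.

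For $b\le1/(4T)$, the weight $P_te^{b|\cdot|^2}$ lies between $e^{b|x|^2}$ and $Ce^{2b|x|^2}$. With this weight,
$$\mathcal N(D^nu_{l+1})\le C\varepsilon^{-nd/2}+\tfrac12\mathcal N(D^nu_l).\qquad∎$$

**Lemma 4.** *Let $O\subset\mathbb R^m$ be open. Suppose that $\mathbb P(F\in K,\Lambda_\varepsilon\le\varepsilon^2)=O(\varepsilon^\infty)$ for every compact $K\subset O$. Then $F$ has a density on $O$, which is $C^\infty$ if $\rho$ is smooth.*

*Proof.* Existence follows from the Bouleau–Hirsch theorem by letting $\varepsilon\to0$.

For smoothness, take $\chi\in C_c^\infty(O)$ and a smooth $\vartheta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
$$S=\varepsilon^{-2m}\det\Gamma_\varepsilon,\qquad V_j=\vartheta(2S)\sum_l(\Gamma_\varepsilon^{-1})_{jl}DF_l .$$
By Lemma 3 and Cramer's rule, every Sobolev norm of $S$ and $V_j$ is bounded by a power of $1/\varepsilon$.

On $\{S\ge\frac12\}$ we have $\langle DF_i,V_j\rangle=\delta_{ij}$. So if $\Theta\in\mathbb D^\infty$ vanishes on $\{S<\frac12\}$, then
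$$\mathrm i\xi_j\,\mathbb E[e^{\mathrm i\xi\cdot F}\Theta]=\mathbb E[e^{\mathrm i\xi\cdot F}D^*(\Theta V_j)],$$
and $D^*(\Theta V_j)$ again vanishes on $\{S<\frac12\}$.

Iterate this $n$ times, starting from $\Theta=\chi(F)\vartheta(S)$. By hypothesis, $\mathbb E|\chi(F)-\Theta|=O(\varepsilon^\infty)$. Hence, for some $M_n>0$,
$$|\mathbb E[e^{\mathrm i\xi\cdot F}\chi(F)]|\le C_n|\xi|^{-n}\varepsilon^{-M_n}+O(\varepsilon^\infty).$$
The choice $\varepsilon=|\xi|^{-1/M_n}$ gives $O(|\xi|^{1-n})$. As $n$ is arbitrary, $\chi$ times the law of $F$ has a smooth density. ∎

## 3. Proof of Theorem A

By (I), the linear functionals $h\mapsto(f*h)(x_i)$ on $C_c^\infty(\mathbb R^d)$ are independent. Choose $h_j\in C_c^\infty$ so that
$$\psi_j:=f*h_j\quad\text{satisfies}\quad\psi_j(x_i)=\delta_{ij}.$$
Each $\psi_j$ is bounded and Lipschitz, since $\hat f$ is tempered and $\hat h_j$ decays rapidly. Put
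$$h_j^\varepsilon=\frac1\varepsilon1_{[T-\varepsilon,T]}\,h_j,\qquad\mathcal KX(t,\cdot)=\frac{1_{\{t>T-\varepsilon\}}}\varepsilon\int_{T-\varepsilon}^tP_{t-s}X(s,\cdot)\,ds.$$
Then $\|h_j^\varepsilon\|_{\mathfrak H}\le C\varepsilon^{-1/2}$ and $\langle\mathcal GX,h_j^\varepsilon\rangle_{\mathfrak H}=\mathcal K(\psi_jX)$. Since $P_{t-s}w(s,\cdot)=w(t,\cdot)$, the bound $\|X\|_p\le w$ implies $\|\mathcal KX\|_p\le w$.

### Smoothness

By (7), the field $Y=\langle Du,h_j^\varepsilon\rangle$ solves
$$Y=\mathcal K(\psi_j\sigma)+\mathcal I(\partial_v\rho(u)Y).$$
Thus $\|Y\|_p\le Cw$ uniformly in $\varepsilon$, and $Y$ vanishes before time $T-\varepsilon$. By (5), the stochastic term at $(T,x_i)$ is $O(\varepsilon^{\alpha/2})$ in $L^p$. In the other term we use
$$|\psi_j(y)\sigma(s,y)-\delta_{ij}\rho(s,y,F_i)|\le C|u(s,y)-F_i|+C(1+|F_i|)\,|y-x_i|.$$
Put $\rho_i^\varepsilon(v)=\mathcal K[\rho(\cdot,\cdot,v)](T,x_i)$, which is an average of $\rho(\cdot,\cdot,v)$ concentrating at $(T,x_i)$. Lemma 2 yields
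$$\langle DF_i,h_j^\varepsilon\rangle=\delta_{ij}\,\rho_i^\varepsilon(F_i)+E_{ij},\qquad\|E_{ij}\|_p\le C_p\varepsilon^{\alpha/8}.$$

If $\Lambda_\varepsilon\le\varepsilon^2$, then $\|\sum\xi_iDF_i\|_{\mathfrak H}\le\varepsilon$ for some unit vector $\xi$. Pairing with each $h_j^\varepsilon$ gives
$$\min_i|\rho_i^\varepsilon(F_i)|\le C\varepsilon^{1/2}+C\max_{i,j}|E_{ij}|.$$
By Chebyshev's inequality,
$$\mathbb P\Big(\Lambda_\varepsilon\le\varepsilon^2,\ \min_i|\rho_i^\varepsilon(F_i)|\ge\varepsilon^{\alpha/16}\Big)=O(\varepsilon^\infty).\tag{8}$$
Since $\rho_i^\varepsilon\to\rho_i$ locally uniformly, Lemma 4 applies with $O=U$.

### Positivity

Fix $R>0$. For $z\in Q=[-R,R]^m$, put $h_z=\sum z_jh_j^\varepsilon$ and $\psi_z=\sum z_j\psi_j$. Let $u^z$ be the solution driven by the noise shifted by $h_z$, and put $\phi^\varepsilon(z)=(u^z(T,x_i))_{i\le m}$. By the Cameron–Martin theorem,
$$u^z=J+\mathcal I\rho(u^z)+\mathcal K(\psi_z\rho(u^z)),\tag{9}$$
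$$\mathbb P(F\in B)=\mathbb E\big[\mathcal E_z\,1_B(\phi^\varepsilon(z))\big],\qquad\mathcal E_z=e^{-W(h_z)-\|h_z\|_{\mathfrak H}^2/2}.\tag{10}$$
Also $u^z=u$ before time $T-\varepsilon$, and the Cauchy–Schwarz inequality gives the a priori bound $\|u^z\|_p\le C_\varepsilon w$.

**Step 1: Hölder continuity in $z$.** Use $\mathcal N$ with $s=T-\varepsilon$, weight $w$, and $\lambda=\lambda_0/\varepsilon$. Direct integration gives $\mathcal N(\mathcal KX)\le\mathcal N(X)/\lambda_0$. Choose $\lambda_0$ large, independently of $\varepsilon$. Then (9) and Lemma 1 give
$$\mathcal N(u^z-u^{z'})\le\tfrac12\mathcal N(u^z-u^{z'})+C|z-z'|\,\big(1+\mathcal N(u^{z'})\big).$$
Taking $z'=0$ first bounds $\mathcal N(u^z)$. Since $\lambda(t-s)\le\lambda_0$, we conclude that, uniformly in $\varepsilon$,
$$\|u^z-u^{z'}\|_p\le C_p|z-z'|\,w\qquad(z,z'\in Q).\tag{11}$$

Fix $\theta\in(\frac m{m+1},1)$. By Kolmogorov's theorem, $\phi^\varepsilon$ has a version whose $\theta$-Hölder seminorm on $Q$ is bounded in $L^1$, uniformly in $\varepsilon$.

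**Step 2: the limit is a flow.** Let $\Phi^i_r$ be the flow of $\dot v=\rho_i(v)$. We claim that, as $\varepsilon\to0$,
$$\sup_{z\in Q}|\phi_i^\varepsilon(z)-\Phi^i_{z_i}(F_i)|\to0\quad\text{in probability}.\tag{12}$$
By Step 1 it suffices to treat a fixed $z$.

For $T-\varepsilon\le t\le T$, put $v(t)=\Phi^i_{z_i(t-T+\varepsilon)/\varepsilon}(F_i)$. Viewed as a field constant in space, it satisfies $v=F_i+\mathcal K(z_i\rho_i(v))$ and $|v|\le C(1+|F_i|)$. It is not adapted, but it will never enter a stochastic integral. By (9),
$$u^z-v=(u-F_i)+\mathcal I\big(\rho(u^z)-\rho(u)\big)+\mathcal K\big(\psi_z\rho(v)-z_i\rho_i(v)\big)+\mathcal K\big(\psi_z[\rho(u^z)-\rho(v)]\big).$$

Apply the seminorm $|X|_t=\mathbb E\,P_{T-t}|X(t,\cdot)|(x_i)$, which satisfies $|\mathcal KX|_t\le\varepsilon^{-1}\int_{T-\varepsilon}^t|X|_s\,ds$. The first three terms tend to zero uniformly in $t$:

* the first by Lemma 2;
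* the second by (11) and (5);
* the third by dominated convergence, because $\psi_z(y)\rho(s,y,v)-z_i\rho_i(v)$ is continuous, is bounded by $C(1+|v|)$, and vanishes at $(s,y)=(T,x_i)$.

Therefore
$$|u^z-v|_t\le o(1)+\frac C\varepsilon\int_{T-\varepsilon}^t|u^z-v|_s\,ds.$$
Gronwall's lemma gives $|u^z-v|_T\to0$, which proves (12).

**Step 3: every point is hit.** Let $V=\prod V_i$ be a component of $U$ with $\mathbb P(F\in V)>0$, and let $\zeta\in V$. Each interval $V_i$ is a single orbit of $\Phi^i$. So we can choose $R$ such that, with positive probability, every $\zeta_i$ lies strictly between $\Phi^i_{-R}(F_i)$ and $\Phi^i_R(F_i)$.

By (12), we can then fix $\varepsilon$ such that the following holds with positive probability: for each $i$, the function $\phi_i^\varepsilon-\zeta_i$ is positive on one of the faces $\{z_i=\pm R\}$ of $Q$ and negative on the other. The Poincaré–Miranda theorem, a form of Brouwer's theorem, says that such a continuous map has a zero. On this event, $\phi^\varepsilon(z^*)=\zeta$ for some $z^*\in Q$.

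**Step 4: a point that is hit has positive density.** For $M$ large, there is an event of positive probability on which $z^*$ exists, the $\theta$-Hölder seminorm of $\phi^\varepsilon$ is at most $M$, and $\min_Q\mathcal E_z\ge1/M$. On this event, $|\phi^\varepsilon(z)-\zeta|\le r$ for all $z\in Q$ with $|z-z^*|\le(r/M)^{1/\theta}$.

Averaging (10) over $Q$ gives, for small $r$,
$$\mathbb P(|F-\zeta|\le r)=\frac1{|Q|}\,\mathbb E\int_Q\mathcal E_z\,1_{\{|\phi^\varepsilon(z)-\zeta|\le r\}}\,dz\ \ge\ c\,r^{m/\theta}.$$
If $p_F(\zeta)=0$, the left side is $O(r^{m+1})$, because $p_F$ is $C^1$. This is impossible, since $m/\theta<m+1$. Hence $p_F>0$ on $V$, and Theorem A is proved. ∎

## 4. Negative moments and Theorem B

Let $a$ be bounded and predictable. Let $Z(s,y;t,x)$, $t>s$, be a jointly measurable version of the solution of
$$Z=G_{\cdot-s}(\cdot-y)+\mathcal I(aZ).$$
Put $\tilde Z=Z/G_{t-s}(x-y)$. By Lemma 1, $\tilde Z$ is uniformly bounded in each $L^p$.

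For $s<r<t$, let $\beta$ be the Gaussian law of $y'$ in (3). Then
$$\tilde Z(s,y;t,x)=\int\tilde Z(s,y;r,y')\,\tilde Z(r,y';t,x)\,\beta(dy').\tag{13}$$
Indeed, after multiplication by $G_{t-s}(x-y)$, both sides solve the same linear equation for $t>r$, by the stochastic Fubini theorem.

The next result replaces the stopping-time arguments of [5, 6, 15]. For constant $a$, sharper tails are available by Gaussian concentration [12, 14].

**Proposition 5.** *Almost surely $\tilde Z>0$. Moreover $\|1/\tilde Z\|_p\le\exp(Cp^{1/\alpha})$, with $C$ independent of $p,s,t,x,y$.*

*Proof.* Let $M_\tau(\varphi)$ be the least constant that bounds $\mathbb E[\varphi(\tilde Z(s,y;s+\tau,x))\mid\mathcal F_s]$ almost surely for all $s,x,y$. Suppose that $\varphi$ is convex and $\varphi(vv')\le\varphi_1(v)\varphi_1(v')$ with $\varphi_1\ge0$. Apply Jensen's inequality in (13) at the midpoint, and condition at that time. This gives
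$$M_\tau(\varphi)\le M_{\tau/2}(\varphi_1)^2.\tag{14}$$

*Short times.* Apply Lemma 1 with weight $G_{t-s}(\cdot-y)$ and $\lambda=1/\tau$, conditionally on any event in $\mathcal F_s$. For $t-s=\tau$ and $\kappa=C\sqrt p\,\tau^{\alpha/2}<1$, it gives $\|\tilde Z-1\|_p\le e\kappa/(1-\kappa)$.

For small $\tau$, take $p=c\tau^{-\alpha}$, with $c$ so small that this norm is at most $1/4$. Since $v^-\le|v-1|^p$, we obtain
$$\mathbb P(\tilde Z<\tfrac12\mid\mathcal F_s)\le q(\tau),\qquad\mathbb E[\tilde Z^-\mid\mathcal F_s]\le q(\tau),\qquad q(\tau):=2^{-c\tau^{-\alpha}}.$$

*Nonnegativity.* We have $\mathbb E[\tilde Z\mid\mathcal F_s]=1$. So (14) with $\varphi=\varphi_1=|\cdot|$ gives, for any $\tau$,
$$\mathbb E|\tilde Z|\le\big(1+2q(2^{-j}\tau)\big)^{2^j}\longrightarrow1\qquad(j\to\infty).$$
Thus $\mathbb E|\tilde Z|=\mathbb E\tilde Z$, and $\tilde Z\ge0$.

*Negative moments.* For $0<\eta<1$, put $\varphi_\eta(v)=(\eta+(v\wedge1))^{-1}$ on $[0,\infty)$. Its positive powers are convex, and $\varphi_\eta(vv')\le\varphi_{\eta/3}(v)\varphi_{\eta/3}(v')$. Fix $p\ge2$ and set
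$$\tau_j=2^{-j}\tau,\qquad\eta_j=3^{-j}\eta,\qquad p_j=(j+1)p,\qquad n_j=M_{\tau_j}\big(\varphi_{\eta_j}^{p_j}\big)^{1/p_j}.$$
Split according to whether $\tilde Z<\frac12$. Hölder's inequality and (14) give
$$n_j\le2+q(\tau_j)^{1/(p(j+1)(j+2))}\,n_{j+1}^2 .$$
If $p\tau^\alpha$ is below a small fixed constant, the coefficient of $n_{j+1}^2$ is at most $1/9$ for every $j\ge0$.

On the other hand, $n_j\le2+q(\tau_j)^{1/p_j}/\eta_j\le3$ for all large $j$. Downward induction therefore gives $n_0\le3$.

For arbitrary $\tau\le T$, first apply (14) $j$ times, with $2^j\asymp p^{1/\alpha}$, to reach this regime. We get $\|\varphi_\eta(\tilde Z)\|_p\le3^{2^j}$. Now let $\eta\downarrow0$. ∎

**Proof of Theorem B.** Suppose first that $\rho(\cdot,\cdot,0)\equiv0$. Take $a=\sigma/u$, with $0/0=0$. By uniqueness, $u(t,x)=\int Z(0,y;t,x)\,\mu(dy)>0$. Jensen's inequality and Proposition 5 give $\|J/u\|_p\le\exp(Cp^{1/\alpha})$. Chebyshev's inequality with $p=cr^\alpha$ then gives
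$$\mathbb P(F_i<e^{-r})\le\exp(-c'r^{1+\alpha})\qquad\text{for large }r.$$

For $v>0$, the function $\rho(\cdot,\cdot,v)$ is continuous and never vanishes. It therefore has one sign, so $|\rho_i^\varepsilon(v)|\ge\ell(v)$. Since $\gamma<1+\alpha$,
$$\mathbb P\big(\ell(F_i)<\varepsilon^{\alpha/16}\big)\le\exp\big(-c\,(\log1/\varepsilon)^{(1+\alpha)/\gamma}\big)=O(\varepsilon^\infty).$$
By (8), Lemma 4 applies with $O=\mathbb R^m$. For smooth $\rho$, Theorem A gives positivity on $(0,\infty)^m$, the component that carries all the mass.

Now suppose that $\rho(\cdot,\cdot,0)\not\equiv0$. By continuity, the signs of $\rho$ on $\{v>0\}$ and $\{v<0\}$ agree, so (Sign) holds. Also $t_0=0$, since $J>0$. Theorem C(a), proved independently below, gives $F_i\ne0$ almost surely. Hence $F\in U$ almost surely, and Theorem A gives absolute continuity. If $\rho_i(0)\ne0$ for all $i$, then $U=\mathbb R^m$, and Theorem A gives the remaining claims. ∎

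## 5. Proof of Theorem C

If $T\le t_0$, then $J$ solves the equation on $(0,T]$, so $u=J$.

Assume $T>t_0$. Write $x=x_1$ and $g(s,y)=G_{T-s}(x-y)$. Take $a=\partial_v\rho(u)$ in Section 4. Then
$$D_{s,y}F=\sigma(s,y)\,Z(s,y;T,x),\qquad\varepsilon<s<T.\tag{15}$$
Indeed, by the stochastic Fubini theorem, $\sigma Z$ solves (7) after pairing with any test function, and that solution is unique.

### Absolute continuity under (Inj), and sharpness

Let $A$ be the event that $\sigma Z(\cdot,\cdot;T,x)$ vanishes in $\mathfrak H$. By (15) and the Bouleau–Hirsch theorem, it suffices to prove $\mathbb P(A)=0$.

For each $s\in(0,T)$, the function $\phi=\sigma(s,\cdot)Z(s,\cdot;T,x)$ satisfies $\mathbb E|\phi|\le Cgw$. So it almost surely has the integrability required in (Inj). On $A$, condition (Inj) and $Z>0$ therefore force $\sigma=0$ a.e.

A stochastic integral vanishes where its quadratic variation does, so $u=J$ a.e. on $A$. If $\mathbb P(A)>0$, it follows that $\sigma_0=0$ on $(0,T)\times\mathbb R^d$. This contradicts $T>t_0$.

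Conversely, let $\phi\neq0$ violate (Inj). After convolution with a test function, we may assume that $\phi$ is continuous, that $|\phi|\le Ce^{-b|y|^2}$, and that $\|\phi\|_{\mathcal H}=0$. For large $T$, put $\rho(s,y,v)=(1-s)\phi(y)/g(s,y)$ for $s\le1$, and $\rho=0$ for $s>1$. This coefficient is bounded and continuous, $t_0=0$, and $F$ has variance zero.

### The cases (Sign) and (Loc)

By Lemma 4, it remains to prove that
$$\mathbb P(\|DF\|_{\mathfrak H}\le\varepsilon)=O(\varepsilon^\infty).\tag{16}$$
Put $H=\|\sigma g\|_{\mathfrak H}$. We show that $H$ is rarely small, and then compare it with $\|DF\|_{\mathfrak H}$.

Both steps use the following inequality, for $\phi=(\sigma g)(s,\cdot)$ or $\phi=D_sF$. For some $N$, all $y$, and $\delta>0$ in a bounded range,
$$\|G_\delta(\cdot-y)\,\phi\|_{\mathcal H}\le C\delta^{-N}\|\phi\|_{\mathcal H}.\tag{17}$$
Under (Sign), this holds because $f\ge0$ and $\phi$ has one sign. Under (Loc), Jensen's inequality bounds the squared modulus of the Fourier transform of the product by $C\delta^{-d}\,G_{1/\delta}*|\hat\phi|^2$. Integrating against $\hat f$ and moving the convolution onto $\hat f$ gives (17).

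Below, $\eta>0$ denotes exponents independent of $p$.

**Step 1: $\mathbb P(H\le\varepsilon)=O(\varepsilon^\infty)$.** Choose $0<t_1<t_2<T$ such that $\sigma_0\not\equiv0$ on $[t_1,t_2]\times\mathbb R^d$. Then
$$c_0:=\|1_{[t_1,t_2]}\,\sigma_0g\|_{\mathfrak H}>0.$$
Under (Loc), this holds because $\hat f$ has full support. Under (Sign), pair with $G_1$ and use $f*G_1>0$.

Let $A=\{H\le\varepsilon\}$ and $t\in[t_1,t_2]$. Rescaling the last factor in (3) gives
$$g(t,y')\,(u-J)(t,y')=\int_0^t\!\!\int\kappa^d\,G_{\kappa(t-s)}(y-y_*)\,(\sigma g)(s,y)\,W(ds,dy).$$
Here $\kappa=(T-s)/(T-t)\in[1,C]$, and $y_*$ does not depend on $y$.

By (5), the integral over $[t-\delta,t]$ is $O(\delta^{\alpha/2})$ in $L^p$, uniformly in $y'$. By (17), the rest has quadratic variation at most $C\delta^{-2N}H^2$. Stop that martingale when its quadratic variation reaches $C\delta^{-2N}\varepsilon^2$, which does not change it on $A$. With $\delta$ a small power of $\varepsilon$, BDG gives
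$$\|1_A\,g(t,y')(u-J)(t,y')\|_p\le C(\delta^{\alpha/2}+\delta^{-N}\varepsilon)\le C\varepsilon^{2\eta}.$$

By (6), the left side is also at most $Ce^{-2c|y'|^2}$. It is therefore at most $C\varepsilon^\eta e^{-c|y'|^2}$. Since $|\sigma-\sigma_0|\le C|u-J|$, inequality (2) gives
$$(c_0-\varepsilon)\,\mathbb P(A)^{1/p}\le\Big\|1_A\,\|1_{[t_1,t_2]}(\sigma-\sigma_0)g\|_{\mathfrak H}\Big\|_p\le C_p\varepsilon^\eta.$$
As $p$ is arbitrary, this proves Step 1.

**Step 2: comparison of $H$ with $\|DF\|_{\mathfrak H}$.** Put $R(s,y)=1/\tilde Z(s,y;T,x)$. By (15), $\sigma g=R\,DF$ on $[\varepsilon,T]$. We first show that
$$\|R(s,y)\|_p\le C,\qquad\|R(s,y)-R(s,y')\|_p\le C|y-y'|^{\alpha/2}.\tag{18}$$
By Proposition 5 and Hölder's inequality, it suffices to prove the increment bound for $\tilde Z_y=\tilde Z(s,y;\cdot,\cdot)$.

We have $\tilde Z_y=1+\int\beta_y\,a\,\tilde Z_y\,dW$, where $\beta_y$ is the bridge density in (3). Replacing $y$ by $y'$ moves its mean by at most $|y-y'|$. Moreover,
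$$|G_\theta(y_1)-G_\theta(y_2)|\le C\big(|y_1-y_2|^2/\theta\big)^{\alpha/4}\big(G_{2\theta}(y_1)+G_{2\theta}(y_2)\big).$$
Hence $S=\int(\beta_y-\beta_{y'})\,a\,\tilde Z_{y'}\,dW$ satisfies
$$\|S\|_p^2\le C|y-y'|^\alpha\int_s^t\theta^{\alpha/2-1}\,dr\le C|y-y'|^\alpha .$$
With $\omega=G_{\cdot-s}(\cdot-y)$, the field $X=\omega(\tilde Z_y-\tilde Z_{y'})$ solves $X=\omega S+\mathcal I(aX)$. Lemma 1 now gives (18).

For $\delta\le1$, let $B=\{y:|y-x|\le1/\delta\}$ and $R^\delta(s,\cdot)=P_\delta(1_BR(s,\cdot))$. By (18) and $1_{B^c}(y)\le\delta|y-x|$,
$$\|(R-R^\delta)(s,y)\|_p\le C\delta^{\alpha/4}(1+|y-x|).$$
The function $(1+|y-x|)\,g\,w$ is at most $CG_{2T-2s}(x-y)\,w(2s,y)$, so it lies in $\mathfrak H$ by (4). By (2), $\|(R-R^\delta)DF\|_{\mathfrak H}$ is therefore $O(\delta^{\alpha/4})$ in $L^p$.

Next put $r_s=\int_BR(s,y)\,dy$, so that $\|r_s\|_p\le C\delta^{-d}$. By (17) and the Cauchy–Schwarz inequality,
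$$\|R^\delta DF\|_{\mathfrak H}^2\le C\delta^{-2N}\int_\varepsilon^Tr_s^2\|D_sF\|_{\mathcal H}^2\,ds\le C\delta^{-2N}\|DF\|_{\mathfrak H}\Big(\int_\varepsilon^Tr_s^4\|D_sF\|_{\mathcal H}^2\,ds\Big)^{1/2}.$$
The last factor is $O(\delta^{-2d})$ in every $L^p$, by Hölder's inequality and (4). Finally, $\|1_{[0,\varepsilon]}\sigma g\|_{\mathfrak H}$ is $O(\varepsilon^{\alpha/2})$ in $L^p$, by (5).

Let $A'=\{\|DF\|_{\mathfrak H}\le\varepsilon\}$, and take $\delta$ to be a small power of $\varepsilon$. Adding the three bounds gives
$$\|1_{A'}H\|_p\le C\big(\varepsilon^{\alpha/2}+\delta^{\alpha/4}+\delta^{-N-d}\varepsilon^{1/2}\big)\le C_p\varepsilon^{2\eta}.$$
Hence $\mathbb P(A')\le\mathbb P(H\le\varepsilon^\eta)+C_p\varepsilon^{\eta p}$. By Step 1, this proves (16), and with it Theorem C. ∎

## References

1. S. Aida, S. Kusuoka, D. Stroock, On the support of Wiener functionals, in *Asymptotic Problems in Probability Theory*, Longman, 1993.
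2. V. Bally, E. Pardoux, Malliavin calculus for white noise driven parabolic SPDEs, *Potential Anal.* 9 (1998), 27–64.
3. N. Bouleau, F. Hirsch, *Dirichlet Forms and Analysis on Wiener Space*, de Gruyter, 1991.
4. E. Carlen, P. Krée, $L^p$ estimates on iterated stochastic integrals, *Ann. Probab.* 19 (1991).
5. L. Chen, Y. Hu, D. Nualart, Regularity and strict positivity of densities for the nonlinear stochastic heat equation, arXiv:1611.03909.
6. L. Chen, J. Huang, Regularity and strict positivity of densities for the stochastic heat equation on $\mathbb R^d$, arXiv:1902.02382.
7. L. Chen, K. Kim, Nonlinear stochastic heat equation driven by spatially colored noise: moments and intermittency, arXiv:1510.06046.
8. M. Foondun, D. Khoshnevisan, Intermittence and nonlinear parabolic stochastic partial differential equations, *Electron. J. Probab.* 14 (2009).
9. N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, *Bernoulli* 16 (2010).
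10. N. Glatt-Holtz, D. Herzog, J. Mattingly, Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations, arXiv:1706.01997.
11. D. Herzog, J. Mattingly, A practical criterion for positivity of transition densities, arXiv:1407.3858.
12. Y. Hu, K. Lê, Asymptotics of the density of parabolic Anderson random fields, arXiv:1801.03386.
13. Y. Hu, J. Huang, D. Nualart, X. Sun, Smoothness of the joint density for spatially homogeneous SPDEs, arXiv:1410.1581.
14. G. Moreno Flores, On the (strict) positivity of solutions of the stochastic heat equation, *Ann. Probab.* 42 (2014).
15. C. Mueller, D. Nualart, Regularity of the density for the stochastic heat equation, *Electron. J. Probab.* 13 (2008), 2248–2258.
16. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
17. E. Nualart, On the density of systems of non-linear spatially homogeneous SPDEs, *Stochastics* 85 (2013), 48–70.
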